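\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\cB}{\mathcal B}
\newcommand{\ad}{\operatorname{ad}}

\title[Hamiltonian NLS type equations of arbitrary even order]
{Global well-posedness for Hamiltonian nonlinear Schr\"odinger type equations of arbitrary even order on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

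\begin{document}

\begin{abstract}
We study gauge invariant Hamiltonian equations on the torus which have even order $n\ge4$ and the scaling of the nonlinear Schr\"odinger hierarchy. With no assumption of integrability, sign or smallness, we prove that global solutions exist in $H^s(\T)$ for $s\ge n/2-1$, and that they are unconditionally unique if also $s\ge 3n/4-3$. The first threshold is optimal. For large $n$ the second is optimal up to one derivative: uniqueness can fail for all $s<3n/4-4$, far above the energy space. The proof rests on a convergent symplectic normal form reduction and on a cancellation property valid in all degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge4$ be even. We study the following Cauchy problem on $\T:=\R/2\pi\Z$:
\begin{align}
&i\p_tu+\omega(D_x)u+\mathcal N(u)=0,\label{NLS}\\
&u(0,x)=\vp(x)\in H^s(\T).\label{data}
\end{align}
Here $D_x=-i\p_x$, $\omega$ is a real monic polynomial of degree $n$, and $\mathcal N(u)$ is the variational derivative of $\int_\T h\,dx$ with respect to $\bar u$. The density $h$ is a real valued polynomial in $u$, $\bar u$ and their derivatives. Each of its monomials is assumed to have $p\ge2$ factors coming from $u$, $p$ factors coming from $\bar u$, and at most $n+2-2p$ derivatives. Formally, \eqref{NLS} conserves the mass, the momentum and the energy
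\[
H(u):=\int_\T \bar u\,\omega(D_x)u+h\,dx .
\]

This class contains the even order flows of the focusing and the defocusing Schr\"odinger hierarchy, but its coefficients are free. For $n=4$, the choice
\begin{equation}\label{h4}
h=\alpha|u|^2|\p_xu|^2+\alpha'\operatorname{Re}\big(u^2(\p_x\bar u)^2\big)+\alpha''|u|^6
\end{equation}
gives the Hamiltonian members of the family of fourth order equations that arose from the vortex filament model of Fukumoto and Moffatt \cite{FM}.

On the line, Adams \cite{Ad} treated the whole hierarchy by iteration. On the torus there is no local smoothing to recover the $n-2$ derivatives in $\mathcal N$. The defocusing integrable flows can be studied in Birkhoff coordinates \cite{GK}. The non-integrable results known to us concern $n=4$. Segata \cite{Se} obtained local well-posedness in $H^4(\T)$, and Onodera \cite{On} treated systems at high regularity. Kato \cite{Ka} proved unconditional local well-posedness in $H^s(\T)$, $s\ge1$, for a family containing \eqref{h4}. His solutions for \eqref{h4} are global in the energy space $H^2(\T)$, and he obtained global solutions in $H^1(\T)$ under relations on the coefficients that give a conservation law at that level. For odd orders, Kato and Tsugawa \cite{KT1,KT2} treated fifth order equations at low regularity, and Kenig and Pilod \cite{KP} treated KdV type equations of all orders at high regularity. For non-integrable equations \eqref{NLS} with $n\ge6$ we know of no general well-posedness result, even for smooth data.

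Put
\[
s_0:=\frac n2-1,\qquad s_1:=\max\Big\{\frac n2-1,\ \frac{3n}4-3\Big\}.
\]
The map $\mathcal N$ extends continuously from $H^{s_0}$ to $H^{-s_0}$. By a solution we mean any $u\in C(I:H^{s_0}(\T))$ satisfying \eqref{NLS} as a distribution. Our main results are the following two theorems.

\begin{thm}\label{thm1}
Let $s\ge s_0$ and $\vp\in H^s(\T)$.

{\upshape (I)} There is a solution $u\in C(\R:H^s(\T))$ to \eqref{NLS}--\eqref{data}. Every solution on an interval $[-T,T]$ is the restriction of such a solution, and
\begin{equation}\label{growth}
\|u(t)\|_{H^{s_0}}\le C(\|\vp\|_{H^{s_0}})(1+|t|)^{n-2}.
\end{equation}

{\upshape (II)} If $s\ge s_1$, the solution is unique, and $\vp\mapsto u$ is continuous from $H^s(\T)$ to $C([-T,T]:H^s(\T))$ for every $T$.

{\upshape (III)} If $s_0\le s<s_1$, uniqueness and continuous dependence hold at every point of a dense $G_\de$ subset of $H^s(\T)$.
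\end{thm}

\begin{thm}\label{thm2}
{\upshape (I)} Assume that the coefficient $\alpha$ of $|u|^2D_x^{n-2}u$ in $\mathcal N(u)$ is not zero. Let $u\neq0$ be a smooth solution. There are smooth solutions $u_j$ such that $u_j(0)\to u(0)$ in $H^s(\T)$ for all $s<s_0$, but $u_j\not\to u$ in $\mathcal D'((0,T)\times\T)$ for any $T>0$.

{\upshape (II)} Let $n\ge44$ and
\[
H(u)=\int_\T|\p_x^{n/2}u|^2+|\p_x^{n/2-2}(|u|^2u)|^2\,dx .
\]
There are two different solutions with the same initial data which belong to $C(\R:H^s(\T))$ for all $s<3n/4-4$.
\end{thm}

\begin{rem}
We do not determine the exact uniqueness threshold for $n\ge10$. For $n\ge44$ it lies between $3n/4-4$ and $3n/4-3$. The local theorem of \cite{Ka} also covers some non-Hamiltonian equations, which are not considered here.
\end{rem}

Since $s_1=s_0$ for $n\le8$ and $s_1\le n/2$ for $n\le12$, we have the following consequence.

\begin{cor}
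For $n=4,6,8$, every equation \eqref{NLS} is unconditionally globally well-posed in $H^s(\T)$ for $s\ge1,2,3$ respectively, and these ranges are optimal when $\alpha\ne0$. For $n\le12$, every equation \eqref{NLS} is unconditionally globally well-posed in the energy space.
\end{cor}

We outline the proof. The argument of \cite{Ka} differentiates by parts twice, in the manner of \cite{TT,BIT}, and verifies a cancellation by computation. For general $n$ the number of steps is unbounded and such computations are not available. We instead perform infinitely many symplectic reductions. They converge for large data because our notion of non-resonance becomes stricter with the degree. The remaining terms with derivative loss are real multiples of $|w_K|^2$, so they only rotate the phase of the high mode $w_K$. The multipliers are rational functions of $K$, and we estimate them for complex $K$. The maximum principle then turns a qualitative cancellation at $K=\infty$ into uniform bounds.

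The global bound follows by combining the normal form with the $I$-method \cite{CKSTT}. This combination goes back to Bourgain \cite{Bo}; see also \cite{CKO,BGR}, all for nonlinearities without derivatives. For uniqueness we remove solution dependent phases, as in \cite{TT,NTT}. When $n\ge6$ these phases contain $k^{n-4}$ times a quantity that is not conserved. We treat their coefficients and the moments $\sum k^j|w_k|^2$ as additional unknowns. The enlarged system is Lipschitz for $s\ge s_1$. In Theorem~\ref{thm2} (II) it contains a non-Osgood equation of the form $\xi''''\sim\xi\log^9(1/\xi)$, through which odd data can lose their symmetry.

We close with some notation. The measure on $\T$ has mass one, $w_k$ is the $k$th Fourier coefficient of $w$, $\|w\|_{l^1}:=\sum|w_k|$, and $\Pi_N$ is the projection to $|k|\le N$. We put $d:=n-4$. Constants may depend on $\omega$, $h$ and $s$. For terms of degree $2p$, the constants in $\lesssim$, $\sim$, $\ll$ and $O(\cdot)$ may depend \emph{polynomially} on $p$. Constants written as $C$ are independent of $p$.

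\section{notations and preliminary lemmas}

Let $L$ be a large parameter and $[x]:=(L^2+x^2)^{1/2}$. Constants are independent of $L$ unless we say otherwise.

A \emph{tuple} of degree $2p$ is a list $\bk=(k_1,\dots,k_{2p})$ with signs $\sigma_j=\pm1$, half of them positive, such that $\sum\sigma_jk_j=0$. Unless we relabel the entries, $\sigma_j=(-1)^{j+1}$. For $p\ge2$ put
\begin{gather*}
\Delta\chi:=\sum\sigma_j\chi(k_j),\qquad \Phi:=\Delta\omega,\qquad \kappa:=1+\sum|k_j|,\qquad \mu:=Lp^4+\kappa,\\
\la:=\mu-(\text{sum of the three largest }|k_j|),\qquad E:=\max\{|\Phi|-(\kappa/4)^{n-1},0\}.
\end{gather*}
Let $\nu$ be the minimum of $\sum|k_i-k_j|$ over all matchings of the entries of sign $+$ with those of sign $-$.

\begin{defn}
A tuple is \emph{non-resonant} if $\kappa\ge Lp^4$ and $E>0$. Otherwise it is \emph{resonant}.
\end{defn}

\begin{defn}
Fix a large constant $C_0$. A tuple consisting of two complex numbers $K,K'$ and a list $\bl$ of integers is \emph{separated} if
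\[
\min\{|K|,|K'|\}\ge R:=C_0\Big(Lp^4+1+\sum|l_j|\Big)^{n/(n-1)}.
\]
It is \emph{diagonal} if moreover $K=K'$ and these two entries have opposite signs. A tuple is \emph{admissible} if it is integral or separated.
\end{defn}

For a diagonal tuple, $\la$ and $\nu$ depend only on $\bl$, and $R\sim\la^{n/(n-1)}$.

\begin{lem}\label{Le1}
{\upshape (i)} A separated tuple is resonant if and only if it is diagonal. If it is not diagonal, then $|\Phi|\ge|K|^{n-1}|K-K'|$ when $K,K'$ have opposite signs, and $|\Phi|\ge|K|^n$ when they have the same sign.

{\upshape (ii)} Let $\bk$ be admissible with $p=2$, and put $a=k_1-k_2$, $b=k_3-k_2$. Then $|\Phi|\sim|ab|\kappa^{n-2}$ if $\kappa\gg1$, and in all cases
\begin{equation}\label{quartic}
\kappa^{n-2}\nu^2\le C(E+\kappa^{n-2}\la).
\end{equation}
If $\bk$ is integral, then $|\Delta\chi|\le|ab|\sup_{|x|\le\kappa}|\chi''(x)|$.
\end{lem}

\begin{proof}
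(i) We have $|K|\le\kappa\le3|K|$, and $\bl$ contributes at most $C(|K|/C_0)^{n-1}$ to $\Phi$. The signed sum of $K$ and $K'$ is an integer of modulus at most $|K|/C_0$. Hence their contribution to $\Phi$ has modulus at least $2|K|^{n-1}|K-K'|$ for opposite signs. For equal signs it is at least $\frac32|K|^n$, since $n$ is even.

(ii) For integral tuples, $\Delta\chi=-ab\int_0^1\!\int_0^1\chi''(k_2+xa+yb)\,dx\,dy$. When $\chi=k^n$, the integral is a positive definite form of degree $n-2$ in $(k_2,a,b)$. This gives the size of $\Phi$. For separated tuples use (i). Next, $\nu=2\min\{|a|,|b|\}$. If $|ab|\gg\kappa$, then $E\sim|\Phi|$ and \eqref{quartic} follows. If $|ab|\lesssim\kappa$, then either $\nu\lesssim1$ or $|a|,|b|\ll\kappa$. In the last case all entries have size $\kappa$, so $\nu^2\lesssim\kappa\lesssim\la$.
\end{proof}

\begin{lem}\label{Le2}
Let $\bk$ be integral and resonant.

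{\upshape (i)} Its entries can be labelled so that $[k_1]\sim[k_2]\sim\mu$, $[k_3]\sim[k_4]\sim\la$ and $\ell:=1+\sum_{j\ge5}|k_j|\lesssim\la$, and so that one of the following holds.
\begin{itemize}
\item[(O)] $\mu\lesssim L$.
\item[(T)] $\mu\gg L$, $|k_1-k_3|\gtrsim\mu$ and $|k_2-k_4|\gtrsim\mu$.
\item[(P)] $\mu\gg L$, $\la\sim\mu$, $\sigma_1=\sigma_3$, $\sigma_2=\sigma_4$, and $|\Delta k^j|\lesssim\mu^{j-1}\ell$ for $j\le n$.
\end{itemize}

{\upshape (ii)} We have $\nu\lesssim\la$. If $|\chi'(x)|\le\psi([x])$, where $\psi$ is nondecreasing and doubling, then
\begin{equation}\label{Dchi}
|\Delta\chi|\lesssim\nu\{\psi(\la)+(\la/\mu)^{n-1}\psi(\mu)\}.
\end{equation}

{\upshape (iii)} If $\bk$ is not separated, then $\mu\lesssim\la^{n/(n-1)}$. If $p=2$ and $ab\ne0$, then $\la\sim\mu$, and $|ab|\lesssim\mu$ except in case {\upshape (O)}.
\end{lem}

\begin{proof}
(i) Order the entries by decreasing modulus. Then $[k_1]\sim[k_2]\sim\mu$ and $[k_4]\sim\la$. If $[k_4]\ll[k_3]$, then $|k_1|=|k_2|+|k_3|+O(|k_4|)$, and so
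\[
|\Phi|\ge|k_1|^n-|k_2|^n-|k_3|^n-O(\mu^{n-1}[k_4])\gtrsim\mu^{n-1}|k_3|.
\]
This contradicts resonance. Thus $[k_3]\sim\la$.

Assume $\mu\gg L$, so that $|\Phi|\le\mu^{n-1}$. If $\la\ll\mu$, we have (T). Let $\la\sim\mu$. If $\ell\sim\mu$, then five entries have size $\mu$. Among them there are two disjoint pairs with equal signs, and (P) holds. If $\ell\ll\mu$, we use
\[
\sum_{j\le4}\sigma_jk_j=O(\ell),\qquad\sum_{j\le4}\sigma_jk_j^n=O(\mu^{n-1}\ell).
\]
The four signs cannot all agree. If two are positive, we shift $k_4$ by $O(\ell)$ to obtain a tuple of degree four. Lemma~\ref{Le1} (ii) gives $|ab|\lesssim\mu\ell$ and then (P). Otherwise we relabel so that $\sigma_1=\sigma_2=\sigma_3=-\sigma_4$. Then $k_4^n-k_j^n\gtrsim\mu^n$, so $|k_4-k_j|\gtrsim\mu$ for $j\le3$. The differences of $k_1,k_2,k_3$ cannot all be $\ll\mu$, because $3^n\ne3$. Hence (T) holds after relabelling.

(ii) This is clear if $\la\sim\mu$. Let $\la\ll\mu$. The two largest entries $k_1,k_2$ have opposite signs, since otherwise $|\Phi|\sim\mu^n$. An optimal matching pairs them, so $\nu\lesssim\la$. The other entries contribute $O(\nu\psi(\la))$ to $\Delta\chi$ and $O(\nu\la^{n-1})$ to $\Phi$. Since $|\omega(k_1)-\omega(k_2)|\ge2|k_1-k_2|(\kappa/4)^{n-1}$, resonance gives
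\begin{equation}\label{eta}
|k_1-k_2|\mu^{n-1}\lesssim\nu\la^{n-1}.
\end{equation}
This proves \eqref{Dchi}.

(iii) The first claim follows from (i). If $p=2$, $ab\ne0$ and $\la\ll\mu$, then $\nu=2|k_1-k_2|\neq0$ in \eqref{eta}, which is impossible. The bound on $ab$ follows from Lemma~\ref{Le1} (ii).
\end{proof}

\section{the normal form reduction}

For an integral tuple put $w^\bk:=\prod_{\sigma_j=1}w_{k_j}\prod_{\sigma_j=-1}\bar w_{k_j}$. We consider real valued functionals $F=\sum_pF_p$ with $F_p(w)=\sum_\bk f_p(\bk)w^\bk$ of degree $2p$. The multiplier $f_p$ is symmetric in the entries of each sign. The multipliers $h_p$ of $\int_\T h\,dx$ are polynomials of degree at most $n+2-2p$. Put
\begin{gather*}
Q_\chi(w):=\sum\chi(k)|w_k|^2,\qquad Q_j(w):=\sum k^j|w_k|^2,\qquad(\nabla F)_k:=\p_{\bar w_k}F,\\
\{F,G\}:=i\sum_k(\p_{w_k}F\,\p_{\bar w_k}G-\p_{\bar w_k}F\,\p_{w_k}G).
\end{gather*}
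Then \eqref{NLS} reads $\p_tu=i\nabla H(u)$, and $\{w^\bk,Q_\chi\}=i\Delta\chi\,w^\bk$.

A positive function $W$ on $(0,\infty)$ is a \emph{weight} if $W(r)/r^{n-2}$ is nondecreasing and $W(r)/r^{C_W}$ is nonincreasing for some $C_W$. We put $\|w\|_W^2:=\sum W([k])|w_k|^2$. Constants depend on $W$ only through $C_W$.

\begin{prop}\label{prop_NF}
There are $\rho>0$ and $0<\e_0<\rho/2$ such that the following holds for all large $L$. Put
\[
\cB:=\{w:\|w\|_{l^1}^2\le\e_0L\},\qquad c_p:=\rho^{-p}L^{2-p}.
\]
There are mutually inverse symplectic maps $\Psi^{\pm1}$, defined near $\cB$, such that $H\circ\Psi=Q_\omega+Z$ on smooth elements of $\cB$, with the following properties.

{\upshape (i)} The maps $\Psi^{\pm1}$ are $C^1$ in $l^1$ and in $H^s$, $s>1/2$. They at most double the $l^1$ norm, and they increase $\|\cdot\|_{H^s}$ and $\|\cdot\|_W$ by at most a constant factor.

{\upshape (ii)} The multipliers $z_p$ of $Z$ are defined on all admissible tuples and vanish on non-resonant ones. We have $z_2=h_2$ on resonant tuples, $|z_p|\le c_p\mu^{n-2}$, and
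\begin{equation}\label{zp}
|z_p|\le\frac{2c_pL\mu^{n-2}}{\la+\nu^2}\qquad\text{if }p\ge3,\ \kappa\ge Lp^4.
\end{equation}
For fixed $\bl$, the diagonal value $z_p(K,K,\bl)$ is a rational function of $K$ without poles in $|K|\ge R$.

{\upshape (iii)} Let $u=\Psi(w)$, where $u$ or $w$ belongs to $C(I:H^{s_0})$ and takes values in $\cB$. Then $u$ solves \eqref{NLS} if and only if
\begin{equation}\label{NF}
\p_tw=i\omega(D_x)w+i\nabla Z(w).
\end{equation}
\end{prop}

We first estimate a single bracket. The multiplier of $\{F_p,G_q\}$ at $\bk$ is $ipq$ times the difference of two averages of products $f_p(\bk')g_q(\bk'')$. Here $\bk$ is split into lists $\mathbf a$ and $\mathbf b$, and $\bk'=(\mathbf a,k)$, $\bk''=(\mathbf b,k)$, where $k$ has opposite signs in the two tuples. Note that $|k|\le\min\{\sum|a_j|,\sum|b_j|\}$.

We use the same formula on separated tuples. This is legitimate. If $K$ and $K'$ lie in the same list, then one of $\bk',\bk''$ is separated and the other is integral and independent of $K$. If $K\in\mathbf a$ and $K'\in\mathbf b$, let $x$ be the sum of the moduli of the other entries of $\mathbf b$. Then $|k|\ge R(\bk)-x\ge R(\bk')$. So $\bk'$ is separated, and likewise $\bk''$. By Lemma~\ref{Le1} (i), brackets, restriction to non-resonant tuples and division by $\Phi$ there all preserve rational dependence on $K$.

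Let $\|F_p\|$ be the least $x$ such that, on all admissible tuples, $|f_2|\le x\kappa^{n-2}$ if $p=2$, and
\[
|f_p|\la\le xL^{3-p}\mu^{n-2},\qquad|f_p|\nu^2\le xL^{2-p}(L\mu^{n-2}+p^{-4}E)\qquad\text{if }p\ge3.
\]

\begin{lem}\label{lem_br}
Let the multiplier $y_q$ of $Y_q$ be supported on non-resonant tuples, and let $G_q$ have the multiplier $g_q=y_q/(i\Phi)$. Then $\{Q_\omega,G_q\}=-Y_q$ and
\[
\|\{F_p,G_q\}\|\le C_1pq^{-3}\|F_p\|\|Y_q\|.
\]
\end{lem}

\begin{proof}
Normalize $\|F_p\|=L^{p-2}$ and $\|Y_q\|=L^{q-2}$. Put $r=p+q-1$, $f=f_p(\bk')$ and $g=g_q(\bk'')$. Primes refer to $\bk'$ and $\bk''$. The definitions give
\begin{gather*}
\mu',\mu''\le\mu,\qquad\la\le16(\la'+\mu''),\qquad\nu\le\nu'+\nu'',\\
E'\le E+|\Phi''|+C\mu^{n-2}\mu''.
\end{gather*}
For the third inequality, join two matchings at $k$. For the fourth, use $\Phi=\Phi'+\Phi''$ and $0\le\kappa-\kappa'\le\kappa''$. If $p=2$, we also have $\la'\le\mu''$.

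On non-resonant tuples $|\Phi''|\ge(\mu''/8)^{n-1}$. Using $\la''\ge Lq^4$, and \eqref{quartic} when $q=2$, we obtain
\begin{equation}\label{gb}
|g|(\mu''+\nu''^2)\le Cq^{-4},\qquad|g\Phi''|\le Cq^{-4}\mu^{n-2}.
\end{equation}
Using \eqref{quartic} when $p=2$, we also have
\[
|f|\le\mu^{n-2},\quad|f|\la\le C\mu^{n-2}\mu'',\quad|f|\nu'^2\le C(\mu^{n-2}\mu''+|\Phi''|+p^{-4}E).
\]
Since $\mu''\ge Lq^4$ and $pq\ge r$, multiplication gives
\[
|fg|\la\le Cq^{-4}\mu^{n-2},\qquad|fg|\nu^2\le Cq^{-4}(\mu^{n-2}+r^{-4}E/L).
\]
This is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_NF}]
Start from $Z^{(2)}:=H-Q_\omega$. Given $Z^{(q)}$, let $Y_q$ be the non-resonant part of its term of degree $2q$. Take $G_q$ as in Lemma~\ref{lem_br}, put $\ad F:=\{F,G_q\}$, and define
\begin{equation}\label{Lie}
Z^{(q+1)}:=\sum_{j\ge0}\frac1{j!}\ad^j\Big(Z^{(q)}-\frac{Y_q}{j+1}\Big).
\end{equation}
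Thus $Q_\omega+Z^{(q+1)}=e^{\ad}(Q_\omega+Z^{(q)})$. This step removes $Y_q$ and changes no other term of degree at most $2q$.

Put $\|F\|_\varrho:=\sum\|F_p\|\varrho^p$ and $\rho_q:=(1+2/q)\rho$. The degrees of the $h_p$ give $\|Z^{(2)}\|_{\rho_2}\le C\rho^2$, uniformly in $L$. We claim that $\|Z^{(q)}\|_{\rho_q}$ is nonincreasing in $q$. The multiplier of $Z^{(q)}-Y_q/(j+1)$ is pointwise no larger than that of $Z^{(q)}$. By Lemma~\ref{lem_br}, $\ad$ is majorized by the vector field $C_1q^{-3}\|Y_q\|\varrho^q\p_\varrho$. By induction, its speed on $[0,\rho_q]$ is at most $CC_1q^{-3}\rho^2$, which is less than $\rho_q-\rho_{q+1}$ if $\rho$ is small. Its time one flow therefore sends $\rho_{q+1}$ below $\rho_q$, and the claim follows. The degreewise limit $Z$ satisfies $\|Z_p\|\le\rho^{-p}$. This gives (ii), because $E=0$ on resonant tuples with $\kappa\ge Lp^4$.

By \eqref{gb}, $|g_q|\le C\rho^{-q}L^{1-q}$. Young's inequality gives, in each norm listed in (i),
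\[
\|\nabla G_q(w)\|\lesssim\rho^{-q}\big(\|w\|_{l^1}^2/L\big)^{q-1}\|w\|,
\]
and the analogous bounds for derivatives. For small $\e_0$ these bounds are summable in $q$ on $8\cB$, and in $l^1$ their sum is $O(\e_0)\|w\|_{l^1}$. Let $\Psi_q$ be the time one flow of $i\nabla G_q$. Then $\Psi_2\circ\dots\circ\Psi_q$ and its inverse converge in $C^1$ on bounded sets. This gives (i). The majorant above and Taylor's formula show that $e^{\ad}$ is composition with $\Psi_q$. Hence $H\circ\Psi=Q_\omega+Z$.

We prove (iii). The differentials of $\Psi^{\pm1}$ are locally bounded on $H^{s_0}$. Being symplectic, they are also locally bounded on $H^{-s_0}$. Like $\mathcal N$, the map $\nabla Z$ is continuous from $H^{s_0}\cap\cB$ to $H^{-s_0}$. If $u$ is a solution, then $\Pi_Nu$ is smooth in $x$ and solves \eqref{NLS} up to an error which tends to zero in $H^{-s_0}$, locally uniformly in $t$. By the chain rule, $\Psi^{-1}(\Pi_Nu)$ solves \eqref{NF} up to such an error. Let $N\to\infty$. The converse is proved in the same way.
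\end{proof}

\begin{rem}\label{rem_sextic}
Suppose that $h_2=0$. Then $z_3=h_3$ on resonant tuples. Moreover $|z_p|\le C(L)c_p\mu^d$. Indeed, by \eqref{gb}, Lemma~\ref{lem_br} remains true if $F_p$ and the bracket are measured by $\sup|f_p|/(L^{2-p}\mu^d)$, and the same majorant applies.
\end{rem}

\section{cancellation property}

On diagonal tuples, \eqref{zp} allows growth like $K^{n-2}$. We now show that two orders cancel. For $n=4$ and $p=3$ this corresponds to the cancellation found in \cite[Section 4]{Ka}. Constants in this section may depend on $L$. For $p\ge3$ put
\[
\zeta(K,\bl):=p^2z_p(K,K,\bl)\ \text{ if }|K|\ge R,\qquad\zeta(K,\bl):=0\ \text{ otherwise},\qquad A:=\frac{c_pR^{n-2}}{\la+\nu^2}.
\]

\begin{prop}\label{prop_can}
We have $|\zeta(K,\bl)|\lesssim A(|K|/R)^d$. There are $\zeta_j(\bl)$ with $|\zeta_j|\lesssim AR^{-j}$ such that, for all $s\ge0$ and all $K$,
\begin{equation}\label{Laurent}
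\Big|\zeta(K,\bl)-\sum_{s<j\le d}\zeta_j(\bl)K^j\Big|\lesssim A(|K|/R)^s.
\end{equation}
\end{prop}

\begin{proof}
It suffices to show that $\zeta=O(K^d)$ as $K\to\infty$ through the integers, for each fixed $\bl$. Indeed, $|\zeta|\lesssim A$ on the circle $|K|=R$ by \eqref{zp}. Cauchy's estimate then bounds the Laurent coefficients $\zeta_j$, and the maximum principle in $|K|\ge R$ gives the other two bounds. For $|K|<R$, \eqref{Laurent} follows from the bound on $\zeta_j$.

The multipliers $h_p$, $p\ge3$, are $O(K^d)$, and $y_q$ vanishes on diagonal tuples. By \eqref{Lie} it is therefore enough to show that $\{F,G_q\}$ is $O(K^d)$ on diagonal tuples in two cases: when $F$ is $O(K^d)$ there, and when $F$ is quartic and agrees with $h_2$ there. Apply $\p_{w_K}\p_{\bar w_K}$ to the bracket and consider the coefficient of $w^\bl$.

The terms in which both derivatives fall on $G_q$ vanish. Those in which both fall on $F$ form $\{\p_{w_K}\p_{\bar w_K}F,G_q\}$. In the quartic case, the coefficients of $K^{n-2}$ and $K^{n-3}$ in $\p_{w_K}\p_{\bar w_K}F$ are linear combinations of $Q_0$ and $Q_1$, which commute with $G_q$. So these terms are $O(K^d)$ in both cases.

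In the remaining terms, $\bl$ is split into $\bl'$ and $\bl''$, and each factor has two large entries. If these have equal signs, the product is $O(K^{n-2})O(K^{-2})$ by Lemma~\ref{Le1} (i). If they have opposite signs, let $\eta$ be the signed sum of $\bl'$ and put
\[
\phi(x):=f(x,x+\eta,\bl')\,g_q(x+\eta,x,\bl'').
\]
The two halves of the bracket contribute $\phi(K-\eta)$ and $-\phi(K)$ with the same combinatorial factor. Since $\phi$ is rational and $O(K^{n-3})$, the sum is $O(K^{n-4})$.
\end{proof}

Write $2h_2(k,k,l,l)=\sum_{i+j\le n-2}q_{ij}k^il^j$. The $q_{ij}$ are real and symmetric, and $2q_{n-2,0}=\alpha$. We decompose
\[
Z=\sum q_{ij}Q_iQ_j+Z^c+Z^r+\sum_{K,\bl}\zeta(K,\bl)|w_K|^2w^\bl .
\]
Here $Z^c$ consists of the quartic terms with $ab\ne0$. The part $Z^r$ consists of $-\sum h_2(k,k,k,k)|w_k|^4$ and the non-separated terms with $p\ge3$. Put
\begin{gather*}
\beta(k):=2\sum q_{ij}k^iQ_j,\qquad\Omega_K:=\sum_\bl\zeta(K,\bl)w^\bl,\qquad P_j:=\sum_\bl\zeta_j(\bl)w^\bl,\\
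S_\bl:=\sum_K\zeta(K,\bl)|w_K|^2,\qquad X:=\nabla Z^r+\sum_\bl S_\bl\nabla w^\bl,\qquad V_j:=\{Q_j,Z-Z^c\}.
\end{gather*}
Since $Z$ is real, so are $\beta$, $\Omega_K$ and $P_j$. Equation \eqref{NF} becomes
\begin{equation}\label{NF2}
\p_tw_k=i(\omega(k)+\beta(k)+\Omega_k)w_k+iX_k+i(\nabla Z^c)_k .
\end{equation}

\section{multilinear estimates}

For each resonant integral tuple we fix a labelling and a case in Lemma~\ref{Le2}. Put $B:=L$, $1$, $\mu^{1/2}$ in the cases (O), (T), (P) respectively. There are at most $(2p)^4$ choices for the positions of $k_1,\dots,k_4$, so we may treat one choice at a time.

\begin{lem}\label{lem_count}
For nonnegative sequences $a_j$,
\[
\sum_{\bk\ \mathrm{resonant}}B^{-1}\prod_ja_j(k_j)\lesssim\prod_{j\le4}\|a_j\|_{l^2}\prod_{j\ge5}\|a_j\|_{l^1}.
\]
\end{lem}

\begin{proof}
Fix the case, the entries $k_j$ with $j\ge5$, and the dyadic size $N$ of $\mu$. Given $(k_2,k_4)$, the entry $k_3$ is determined by $k_1$. So there are $O(L)$ pairs $(k_1,k_3)$ in case (O). In the other cases $|\Phi|\lesssim N^{n-1}$, and $\Phi$ is a polynomial in $k_1$ of degree at most $n$. In case (T) its derivative $\pm(\omega'(k_1)-\omega'(k_3))$ has modulus $\gtrsim N^{n-1}$. In case (P) its second derivative $\pm(\omega''(k_1)+\omega''(k_3))$ has modulus $\gtrsim N^{n-2}$. Thus there are always $O(B)$ pairs. The same holds with the two pairs exchanged. Apply Schur's test, and then sum over $N\sim[k_1]\sim[k_2]$ by the Schwarz inequality.
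\end{proof}

In all applications the multiplier carries the factor $c_p$, and all but a bounded number of arguments are elements of $\cB$ estimated in $l^1$. Since $c_p(\e_0L)^{p-2}\le C2^{-p}$, the sums over $p$ converge in spite of polynomial losses. We will not repeat this.

Fix $s\ge s_0$ and $i\in\{0,1,2\}$. We call a multiplier \emph{$i$-bounded} if the form with its modulus is bounded when any $2-i$ arguments are in $L^2$ and the others are in $H^s$. For $i=0$ we also require this when one argument is in $H^{-s}$ and the others are in $H^s$. These bounds may depend on $L$.

\begin{lem}\label{lem_bdd}
A multiplier on resonant tuples is $i$-bounded if it is $O(c_pB^{-1}\mu^{is}\la^{2s})$. A multiplier on the tuples $\bl$ of Section 4 is $i$-bounded if it is $O(c_p\la^{is})$.
\end{lem}

\begin{proof}
Converting the rough arguments into elements of $H^s\subset l^1$ costs at most $\mu^{(2-i)s}$ in the first case and $\la^{(2-i)s}$ in the second. In the first case apply Lemma~\ref{lem_count}. In the second, the two largest entries of $\bl$ satisfy $[l_j]\sim\la$, and we apply Young's inequality.
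\end{proof}

\section{pointwise upper bounds}

We say that a real function $\chi$ is \emph{controlled by} a weight $W$ if $|\chi^{(j)}(x)|\lesssim W([x])[x]^{-j}$ for $j=0,1,2$.

\begin{lem}\label{lem_pw1}
If $\chi$ is controlled by $W$, then
\[
B|z_p\Delta\chi|\lesssim c_pL\,\mu^{n-2}\{W(\la)+(\la/\mu)^nW(\mu)\}.
\]
If $\mu\ge L^{3/2}$, the factor $L$ can be replaced by $L^{-1/2}$.
\end{lem}

\begin{proof}
By \eqref{Dchi}, $|\Delta\chi|$ is bounded by $\nu/\la\lesssim1$ times the expression in braces. This settles case (O). Note that in this case $\mu\ge L^{3/2}$ forces $L$ to be bounded by a polynomial in $p$. In the other cases, if $p\ge3$, then \eqref{zp} gives the factor $LB\la^{-3/2}\lesssim L^{-1/2}+L/\mu$. If $p=2$, we may assume $ab\ne0$. Then Lemmas~\ref{Le1} (ii) and \ref{Le2} (iii) give $\la\sim\mu$ and $B|\Delta\chi|\lesssim\mu^{-1/2}W(\mu)$.
\end{proof}

Put $\tau:=\max_{0\le j\le d}|\Delta k^j|$. By \eqref{Dchi}, $\tau\lesssim\la^{d-1}\nu$ on resonant tuples. If $n=4$, then $\tau=0$.

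\begin{lem}\label{lem_pw2}
Let $s_0\le s\le n-2$, $i\in\{0,1,2\}$ and
\begin{equation}\label{cond}
n-2+i(d-1-s)\le2s .
\end{equation}
Then $\tau^i$ times the multiplier of $Z^r$ is $i$-bounded, and so is $AR^{-2s}\tau^i$. If $i\le1$, then $AR^{-s}\tau^i$ is $(i+1)$-bounded.
\end{lem}

For $i=0,1,2$, \eqref{cond} reads $2s\ge n-2$, $3s\ge2n-7$ and $4s\ge3n-12$. All three hold for $s=s_1$.

\begin{proof}
If $\la\lesssim r\lesssim\la^{n/(n-1)}$, then $r^{n-2-is}\lesssim\la^{n-2-is}\la^{1-i/2}$. Also $\nu^i/(\la+\nu^2)\le\la^{i/2-1}$. Hence
\begin{equation}\label{key}
\frac{r^{n-2}\tau^i}{\la+\nu^2}\lesssim r^{is}\la^{n-2+i(d-1-s)}\le r^{is}\la^{2s}.
\end{equation}
With $r=R$, this and Lemma~\ref{lem_bdd} give the claims about $A$. With $r=\mu$ they give the claim about $Z^r$ in case (T). Case (O) and the term $\sum h_2(k,k,k,k)|w_k|^4$ are trivial.

In case (P) we have $r\sim\la$, so we save $\la^{1-i/2}$ in \eqref{key}. This absorbs $B$ if $i\le1$. If $i=2$, we use $\tau^2\lesssim\mu^{2d-2}\nu\ell$ to get $B|z_p|\tau^2\lesssim c_p\mu^{3n-12}\ell$. We may assume $n\ge6$. Then $s\ge2$, and $\ell$ is absorbed by $\sum\langle k\rangle|w_k|\lesssim\|w\|_{H^s}$.
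\end{proof}

\section{main estimates}

\begin{prop}\label{prop_en}
Let $w\in C(I:H^{s_0})$ solve \eqref{NF} with values in $\cB$. If $\chi$ is controlled by $r^{n-2}$, then $\frac d{dt}Q_\chi(w)=\{Q_\chi,Z\}(w)$, and this is $O_L(\|w\|_{H^{s_0}}^4)$. In particular $Q_0$ and $Q_1$ are conserved. For every weight $W$,
\begin{equation}\label{pers}
\|w(t)\|_W\lesssim\|w(0)\|_W\exp\Big(C(L)\Big|\int_0^t\|w\|_{H^{s_0}}^2dt'\Big|\Big).
\end{equation}
The same is true for the Galerkin truncations of \eqref{NF}.
\end{prop}

\begin{proof}
If $\chi$ is controlled by $W$, then Lemmas~\ref{lem_count} and \ref{lem_pw1} give
\[
\sum|z_p\,\Delta\chi\,w^\bk|\le C(L)\|w\|_{H^{s_0}}^2\|w\|_W^2 .
\]
The identity is clear for compactly supported $\chi$. In general, use smooth cutoffs of $\chi$ and dominated convergence, with the majorant from Lemma~\ref{lem_pw1}. To prove \eqref{pers}, put $W_m:=\min\{W,mr^{n-2}\}$. Mollification in $\log r$ gives $\chi\sim W_m([k])$ controlled by $W_m$. Apply Gronwall's inequality and let $m\to\infty$.
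\end{proof}

\begin{prop}\label{prop_glob}
Every solution to \eqref{NLS}--\eqref{data} satisfies \eqref{growth}.
\end{prop}

\begin{proof}
Constants may depend on $\|\vp\|_{H^{s_0}}$, but not on $L$. Put
\[
w:=\Psi^{-1}(u),\qquad N:=\de L^{n/2},\qquad W(r):=r^{n-2}\min\{r,N\}^2 .
\]
Choose $\chi$ controlled by $W$ with $\chi=\omega$ for $|k|\le N$ and $\chi\sim N^2k^{n-2}$ for $|k|\ge N$. Then $Q_\chi(w(0))\le C_2N^2$, with $C_2$ independent of $\de$.

Consider a time interval containing $0$ on which $u,w\in\cB$ and $Q_\chi(w)\le3C_2N^2$. Split the frequencies at $\gamma L$, where $0<\gamma<1$. Since $Q_0$ is conserved, we have for large $L$
\[
\|w\|_{l^1}\lesssim(\gamma L)^{1/2}+(\gamma L)^{(1-n)/2}N .
\]
Fix $\gamma$ and then $\de$ so small that this implies $4w\in\cB$, and so $2u\in\cB$. We also have $\|w\|_W^2\lesssim L^n$, and we may assume $N\ge L^{3/2}$.

Put $Z_N:=Z\circ\Pi_N$. Young's inequality gives $|Z_N(w)|\lesssim L^{n-1}$. Since $\{Z_N,Q_\omega\}=\{Z_N,Q_\chi\}$,
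\begin{equation}\label{incr}
\frac d{dt}(Q_\chi+Z_N)=\{Q_\chi,Z-Z_N\}+\{Z_N,Z-Z_N\}.
\end{equation}
Every tuple in $Z-Z_N$ has an entry of modulus greater than $N$. So $\mu^{n-2}=N^{-2}W(\mu)$. Also $(\la/\mu)^nW(\mu)\le W(\la)$. By Lemmas~\ref{lem_count} and \ref{lem_pw1}, the first term in \eqref{incr} is
\begin{equation}\label{rate}
O(L^{-1/2}N^{-2}\|w\|_W^4)=O(L^{n-1/2}).
\end{equation}

For the second term put $v_k:=L^{-1}[k]^{2-n}|(\nabla Z_N)_k|$. We claim that $\|v\|_W\lesssim L^{n/2}$, and hence $\|v\|_{l^1}\lesssim L^{1/2}$. By duality we have to estimate the multiplier $c_pL^{-1}\mu^{n-2}[k]^{2-n/2}$ with a unit vector of $l^2$ at the entry $k$. If $k$ is one of the two largest entries, Young's inequality gives $O(\|w\|_W)$. Otherwise the multiplier is at most $c_pL^{-1}\mu^n[k]^{-n/2}$, and we get $O(L^{-n/2}\|w\|_W^2)$. This proves the claim.

The second term in \eqref{incr} is thus bounded by forms with the multiplier $|z_p|L[k]^{n-2}$, in which $v$ replaces $w$ at an entry $k$ with $|k|\le N$. It satisfies the bound \eqref{rate} provided that
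\[
BL[k]^{n-2}\lesssim L^{-1/2}W(\la).
\]
In case (O), $L$ is bounded by a polynomial in $p$ and this is trivial. In case (P), the left side is $O(LN^{-3/2}W(\la))$. In case (T) with $[k]\lesssim\la$, it is $O(L^{-1}W(\la))$. Otherwise $k$ is one of the two largest entries, so $\mu\sim N$. The tuple is not diagonal, since another entry exceeds $N$. Hence $\mu^{n-1}\lesssim\la^n$, and the left side is $O(LN^{-1}W(\la))$.

It follows that $Q_\chi(w)\le2C_2N^2$ as long as $|t|\le cL^{1/2}$. By continuity our assumptions hold for all these times. There $\|u\|_{H^{s_0}}\lesssim L^{-1}\|w\|_W\lesssim L^{s_0}$. Choose $L\sim(1+|t|)^2$.
\end{proof}

Next we compare two functions $w,w'$. Consider real sequences of the form
\[
\vt_k=\theta(k)+\vt_k^\flat,\qquad\theta(k)=\sum_{s<j\le d}\theta_jk^j,\qquad\|\vt\|_*:=\sum|\theta_j|+\sup_k\langle k\rangle^{-s}|\vt^\flat_k|<\infty .
\]
This decomposition is unique. We regard $e^{i\vt}$ as a Fourier multiplier and put
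\begin{gather*}
\de Q_j:=Q_j(w)-Q_j(w'),\\
D_0:=\|w-e^{i\vt}w'\|_{L^2}+\|\vt\|_*,\qquad D:=D_0+\sum_{j\le d}|\de Q_j| .
\end{gather*}

\begin{prop}\label{prop_diff}
Let $s_0\le s\le n-2$ and $3s\ge2n-7$. For $w,w'\in\cB\cap H^s$ and $j\le d$, with constants depending on $L$ and the $H^s$ norms,
\begin{align}
&\|X(w)\|_{H^s}+\sum_{s<r\le d}\|\nabla P_r(w)\|_{L^2}+\sup_k\langle k\rangle^{-d}|\Omega_k(w)|\lesssim1,\label{d1}\\
&\Big\|X(w)-e^{i\vt}X(w')-\sum_{s<r\le d}\de Q_r\nabla P_r(w)\Big\|_{L^2}\lesssim D_0,\label{d2}\\
&\|\Omega(w)-\Omega(w')\|_*\lesssim D_0,\qquad|V_j(w)-V_j(e^{i\theta}w')|\lesssim D.\label{d3}
\end{align}
If also $4s\ge3n-12$, then
\begin{equation}\label{d4}
|V_j(e^{i\theta}w')-V_j(w')|\lesssim D_0 .
\end{equation}
\end{prop}

\begin{proof}
Proposition~\ref{prop_can} and $d\le2s$ give
\begin{gather*}
|S_\bl|\lesssim AR^{-2s},\qquad\Big|S_\bl(w)-S_\bl(w')-\sum_{s<r\le d}\zeta_r\de Q_r\Big|\lesssim AR^{-s}D_0,\\
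|\zeta_r|\lesssim AR^{-s}\ \ (r>s),\qquad\|\Omega(w)-\Omega(w')\|_*\lesssim\sum_\bl AR^{-s}|w^\bl-w'^{\,\bl}| .
\end{gather*}
The bound \eqref{d1} follows from Lemma~\ref{lem_pw2} with $i=0$ and from $AR^{-d}\lesssim c_p\la^2$. Since $w'$ and $X(w')$ are bounded in $H^s$, we may now replace $\vt$ by $\theta$. Put $w'':=e^{i\theta}w'$. Then
\[
\|w-w''\|_{L^2}\lesssim D_0,\qquad w''^{\,\bk}=e^{i\Delta\theta}w'^{\,\bk},\qquad|\Delta\theta|\lesssim D_0\tau,\qquad S_\bl(w'')=S_\bl(w').
\]
Passing from $w$ to $w''$ therefore puts one argument in $L^2$, and passing from $w''$ to $w'$ produces one factor $\tau$. Moreover $X$ is tested against an element of $L^2$, while $V_j$ already contains one factor $\tau$.

For the terms from $Z^r$, and those in which $S_\bl$ is not differenced, this yields the factor $\tau^i$ together with $2-i$ arguments in $L^2$. For the differences of $S_\bl$ and of $\Omega$ it yields $AR^{-s}\tau^i$ with $1-i$ arguments in $L^2$. The value $i=2$ occurs only in \eqref{d4}. Lemma~\ref{lem_pw2} bounds all these forms.
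\end{proof}

\section{proof of Theorem~\ref{thm1}}

We use the elementary fact that a compact subset of $H^s$, $s\ge s_0$, is bounded in $\|\cdot\|_W$ for some weight with $W(r)/r^{2s}\to\infty$.

\subsection*{Existence}
Take $L\gg1+\|\vp\|_{H^{s_0}}^2$ and solve the Galerkin truncations of \eqref{NF} with data $\Pi_N\Psi^{-1}(\vp)$. By Proposition~\ref{prop_en}, they are bounded in $H^{s_0}$ for a time depending only on $\|\vp\|_{H^{s_0}}$, as long as they stay in $\cB$. They are then uniformly Lipschitz in $H^{-n}$. By interpolation they do stay in $\cB$ for such a time. By \eqref{pers} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([-T,T]:H^{s_0})$ to a solution $w$ of \eqref{NF}. Then $\Psi(w)$ solves \eqref{NLS}--\eqref{data}.

By Proposition~\ref{prop_glob}, every solution can be continued to $\R$. On a bounded interval we may choose $L$ so large that \eqref{pers} applies. This shows that the solution is continuous in $H^s$, and (I) is proved. The same argument gives the following property.
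\begin{itemize}
\item[(C)] If $u_j$ are solutions and $u_j(0)\to\vp$ in $H^s$, then a subsequence converges in $C([-T,T]:H^s)$ to a solution with data $\vp$.
\end{itemize}

\subsection*{Uniqueness}
Let $s=s_1$. For large $L$, two solutions with the same data give solutions $w,w'\in C([0,T]:H^s)$ of \eqref{NF2} with values in $\cB$. Negative times are treated in the same way.

The terms of degree $0$ and $1$ in $\beta(k)$ generate a phase rotation and a translation. We remove them from each solution by these symmetries, which do not change the $Q_j$. It suffices to prove that the resulting functions, still called $w,w'$, agree. The remaining coefficients of $\beta$ involve only $Q_j$ with $j\le d$. Those of degree greater than $d$ involve only $Q_0$ and $Q_1$, which are conserved. Hence $\|\beta(w)-\beta(w')\|_*\lesssim D$. Put
\begin{equation}\label{Theta}
\Theta_k:=\int_0^t(\omega(k)+\beta(k)+\Omega_k)\,dt',\qquad y:=e^{-i\Theta}w .
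\end{equation}
Define $\Theta',y'$ likewise, and take $\vt:=\Theta-\Theta'$. Then $D(t)$ is bounded, $D(0)=0$, and $\|w-e^{i\vt}w'\|_{L^2}=\|y-y'\|_{L^2}$. We have
\[
\p_ty=ie^{-i\Theta}(X+\nabla Z^c),\qquad\p_tQ_j=V_j+\{Q_j,Z^c\}.
\]
By Proposition~\ref{prop_diff}, all terms except those with $Z^c$ contribute $O(\int_0^tD)$ to $D(t)$. So do the finitely many terms of $Z^c$ with $\kappa\le N_0$, where $N_0\gg L$ will be chosen below.

In the other terms of $Z^c$, all four entries are comparable to a dyadic number $N\gtrsim N_0$, and
\begin{gather*}
1\le|ab|\lesssim N,\qquad|z_2/\Phi|\lesssim|ab|^{-1},\\
|\Delta(\beta+\Omega)|\lesssim|ab|N^d,\qquad\tau\lesssim|ab|N^{d-2}.
\end{gather*}
We integrate by parts in time, using
\[
i\Phi e^{i\Delta\Theta}=\p_te^{i\Delta\Theta}-i\Delta(\beta+\Omega)e^{i\Delta\Theta}.
\]
This produces boundary terms, integrals with the factor $\Delta(\beta+\Omega)$, and integrals in which one $w$ is replaced by $X+\nabla Z^c$.

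By Young's inequality, a trilinear convolution at frequency $N$ is bounded in $l^2$ by $CN$ times the product of the $l^2$ norms. So at frequency $N$ the $l^2$ norms of $w$ and $X+\nabla Z^c$ are at most $e_NN^{-s}$ and $e_NN^{1-s}$, where $\sum e_N^2\lesssim1$. Put $\gamma:=\max\{s,d\}$. Since $|\vt_k|\lesssim DN^\gamma$, their differences for the two solutions are $O(DN^{\gamma-s})$ and $O(DN^{\gamma+1-s})$. The differences of $e^{-i\Theta_k}$ and of $\beta(k)+\Omega_k$ are $O(DN^\gamma)$. Each term keeps at least two factors $e_N$. Thus the contribution of frequency $N$ is bounded by $e_N^2D$ times the following quantities:
\[
\begin{array}{c|cc}
&\text{boundary term}&\text{integrand}\\\hline
y-y'&N^{\gamma+1-3s}&N^{\gamma+1-3s+\max\{d,1\}}\\
\de Q_j&N^{\gamma+d-1-4s}&N^{\gamma+2d-4s}
\end{array}
\]
We have $(s,\gamma)=(1,1)$ for $n=4$, $(2,2)$ for $n=6$, and $(3d/4,d)$ for $n\ge8$. In each case the exponents in the last column are at most $0$, and the others are at most $-1$. Therefore
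\[
D(t)\le CN_0^{-1}D(t)+C(N_0)\int_0^tD\,dt' .
\]
Taking $N_0$ large, we get $D=0$ and so $w=w'$. Together with (C), this proves (II).

\subsection*{Generic data}
For $T\in\mathbb N$, let $\mathcal U_T$ be the set of $\vp\in H^s$ whose solutions form a set of diameter less than $1/T$ in $C([-T,T]:H^s)$. It is open by (C), and it contains $H^{s_1}$ by (I) and (II). On $\bigcap_T\mathcal U_T$ the solution is unique, and (C) gives continuous dependence. This proves (III). \qed

\section{proof of Theorem~\ref{thm2}}

\subsection*{Proof of (I)}
We may assume $T\le1$. Put $w:=\Psi^{-1}(u)$, and let $u_j=\Psi(w_j)$ be the solution with $w_j(0)=w(0)+j^{-s_0}e^{ijx}$. The data are bounded in $H^{s_0}$ independently of $j$ and $L$. So by \eqref{growth} we can fix $L$ such that all these functions stay in $\cB$ on $[0,1]$. Since $u_j(0)\to u(0)$ in $l^1$, the data converge in $H^s$ for $s<s_0$.

Suppose that $u_j\to u$ as distributions. By compactness $w_j\to w$ in $C([0,T]:H^{s_0-1/4})$. By Proposition~\ref{prop_en}, along a subsequence $Q_{n-2}(w_j)-Q_{n-2}(w)$ converges uniformly to a continuous function $e(t)$, and $e(0)=1$. For $p\ge3$ we have $|z_p|\lesssim c_p\mu^{n-5/2}$, by \eqref{zp}, Lemma~\ref{Le2} (iii) and Proposition~\ref{prop_can}. Also $(\nabla Z^c)_k$ is a finite sum. Hence, for fixed $k$, every term of \eqref{NF2} except $i\alpha Q_{n-2}w_k$ is continuous on $H^{s_0-1/4}$. Passing to the limit gives $\alpha e(t)w(t)=0$. This is false at $t=0$. \qed

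\subsection*{Proof of (II)}
Fix $L$, and put $s_2:=3n/4-4$ and $s:=s_2-1/4$. The construction of Section 3 commutes with the map $\check w_k:=-w_{-k}$. By Theorem~\ref{thm1} (I), it suffices to find a local solution of \eqref{NF} with $w\ne\check w$ whose initial value is odd and lies in $H^r$ for all $r<s_2$. Here $\beta=0$ and $Z^c=0$, and Remark~\ref{rem_sextic} applies.

Let $M$ be a large integer, $N_j:=M^j$, and $\mathcal S:=\{\pm N_j,\pm(N_j+1):j\ge1\}$. Let $\psi$ be the odd function whose nonzero coefficients at positive frequencies are
\[
\psi_1=\e,\qquad\psi_{N_j}=\psi_{N_j+1}=\e j^2N_j^{-s_2}.
\]
Obtain $\psi^m$ from $\psi$ by doubling the single coefficient at $N_m$. Let $w$ solve \eqref{NF} on $[0,T]$ with $w(0)=\psi^m$. By \eqref{pers}, $\|w\|_{H^s}\lesssim\e$. We choose $M$ large, then $\e$ small, then $T$ small. The symbol $o(1)$ denotes a quantity made as small as we wish by these choices, uniformly in $m$ and $j$.

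We compare $w$ with the solution $w':=\check w$, using \eqref{Theta}. Then $\vt_k=\Theta_k-\Theta_{-k}$. So $\theta$ is an odd polynomial, and $\de Q_r=0$ for even $r$. Put
\[
J:=\de Q_{d-1}=2Q_{d-1}(w),\qquad\xi:=-\theta_{d-1},\qquad P:=P_{d-1},\qquad D':=D-|J| .
\]
The estimates \eqref{d1}--\eqref{d3} hold with constants $O(\e^3)$, since each term keeps at least three undifferenced factors. As $n\ge44$, \eqref{cond} holds for $i=0,1$ with a margin of $5$. The spare factor $\la^{-5}$ in \eqref{key} improves the norms of $X$ and $\nabla P_r$ in \eqref{d1}--\eqref{d2} by four derivatives. In particular
\begin{equation}\label{smooth}
\|y(t)-\psi^m\|_{H^{s+4}}\lesssim\e^3 .
\end{equation}

\smallskip\noindent\emph{Step 1: the moments.} We need a substitute for \eqref{d4}. For odd $r\le d-1$,
\begin{equation}\label{ph}
V_r(e^{i\theta}w')-V_r(w')=-i\sum z_p\,\Delta k^r\,(e^{i\Delta\theta}-1)\,w'^{\,\bk}.
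\end{equation}
Since $3d-4s=5$, we have $B|z_p\,\Delta k^r\Delta\theta|\lesssim c_pD_0\,\mu^{2s}\la^{2s+4}$. The extra factor $\la^4$ is absorbed by \eqref{smooth} if one of $k_1,\dots,k_4$ is outside $\mathcal S$. It is also absorbed if $\la\lesssim\ell^2$, because $s>9$. By Lemma~\ref{lem_count}, these tuples contribute $O(\e^6D_0)$.

We are left with tuples whose four largest entries $k_1,\dots,k_4$, in decreasing order of modulus, lie in $\mathcal S$, and for which $p^4+\ell\le|k_4|^{1/2}$. As $M$ is large, the four entries form two pairs, each with signed sum of modulus at most $1$, at levels $N_i\le N_j$. Resonance requires $|\Phi|<2N_j^{n-1}$.

Let $i<j$. The signs of $k_1$ and $k_2$ are opposite, since otherwise $|\Phi|\sim N_j^n$. If $k_1\ne k_2$, this pair contributes $\pm(n+o(1))N_j^{n-1}$ to $\Phi$. The rest contributes $o(N_j^{n-1})$ or $\pm(2+o(1))N_i^n$. As $N_i^n/N_j^{n-1}$ is an integer power of $M$, this contradicts resonance. So $k_1=k_2$.

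Let $i=j$. Resonance forces two of the four signs to be positive, and the modulus $N_j+1$ to occur equally often with each sign. The signed sum forces positive frequencies to occur equally often with each sign. So either the entries of sign $+$ and of sign $-$ coincide, or the four entries give the monomial
\[
\mathfrak m_j(w):=w_{N_j+1}\,w_{-N_j}\,\bar w_{-N_j-1}\,\bar w_{N_j}
\]
or its conjugate. In the first case $\tau\lesssim\la^{d/2}$, and the contribution is $O(\e^6D_0)$.

In the two cases that remain, $|\Delta k^r|\lesssim N_i^{r-1}$ for odd $r$. For fixed $i$ we have
\[
\sum|z_pw'^{\,\bk}|\lesssim\e^6i^8N_i^{d-4s_2}=\e^6i^8N_i^{-2(d-2)},
\]
and the part with $j>i$ gains a factor $M^{-1}$. Hence \eqref{ph} is $O(\e^6D_0)$ for $r\le d-3$. For $r=d-1$ we may discard errors $O(N_i^{d-4})$ in $\Delta k^{d-1}$ and errors $O(N_i^{d-4}D_0)$ in phases, at the same cost. The tuples with $i<j$ then contribute
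\[
O\Big(M^{-1}\e^6\sum_ii^8\min\{|\xi|,N_i^{2-d}\}\Big).
\]

Put $\gamma_j:=(N_j+1)^{d-1}-N_j^{d-1}\sim N_j^{d-2}$. Write $\mathfrak m_jF_j$ for the sum of the terms $z_pw^\bk$ under consideration that contain $\mathfrak m_j$. Up to the errors just mentioned,
\[
\Delta k^{d-1}=2\gamma_j,\qquad\Delta\theta=-2\gamma_j\xi,\qquad\mathfrak m_j(w')=e^{i\gamma_j\xi}\,\overline{\mathfrak m_j(y)} .
\]
So these terms and their conjugates contribute
\[
-8\gamma_j\sin(\gamma_j\xi)\operatorname{Re}\big(\overline{\mathfrak m_j(y)}F_j(w')\big).
\]
By \eqref{smooth}, $\mathfrak m_j(y)=(1+o(1))\mathfrak m_j(\psi^m)$, and $\mathfrak m_j(\psi^m)\sim\e^4j^8N_j^{-4s_2}$ is positive. The multiplier $h_3$ is the symmetrization of $(k_1-k_2+k_3)^d$, and $d$ is even. On the present tuples it equals $(c+o(1))N_j^d$ with $c>0$. Terms with $p\ge4$ contribute $O(\e^4N_j^d)$ to $F_j$. Thus, for some $c'>0$,
\[
F_j(w')=c'N_j^d\big(w'_{-1}\overline{w'_1}+o(\e^2)\big)=-(c'+o(1))\e^2N_j^d .
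\]
The contribution of $\mathfrak m_j$ is therefore $a_j\sin(\gamma_j\xi)/\gamma_j$, where $a_j\sim\e^6j^8$ is positive.

Since $|\xi|\lesssim T$, the last index $j_*$ with $\gamma_{j_*}|\xi|\le1$ is large when $\xi\ne0$. The indices $j\le j_*$ give a positive multiple of $\xi$ of size $\e^6j_*^9|\xi|$. The other indices give $O(\e^6j_*^8|\xi|)$, and the tuples with $i<j$ give $O(M^{-1}\e^6j_*^9|\xi|)$. With \eqref{d3} we conclude that
\begin{equation}\label{Jeq}
\p_tJ=a(t)\Lambda(\xi)+O(D),\qquad\Lambda(\xi):=\xi\log^9(1/|\xi|).
\end{equation}
Here $a(t)$ lies between two positive constants that depend on $M$ and $\e$, but not on $m$ or $T$.

\smallskip\noindent\emph{Step 2: the phase.} Put $\eta:=J(0)=6N_m^{d-1}\psi_{N_m}^2$ and $e:=\eta/N_m$. For large $m$, $D'(0)+\|y(0)-y'(0)\|_{H^1}\le e$. By Step 1, \eqref{d1}--\eqref{d3} and Gronwall's inequality,
\[
D'+\|y-y'\|_{H^1}\lesssim e+\e^3\int_0^t|J|\,dt' .
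\]
Put $I(t):=\int_0^t(t-t')|J(t')|\,dt'$ and $v:=e^{-i\Theta}\nabla P(w)$. Using \eqref{d2} and \eqref{d3} again,
\[
\Big\|y-y'-i\int_0^tJv\,dt'\Big\|_{L^2}+\|\vt\|_*\lesssim e+\e^6I .
\]
By Remark~\ref{rem_sextic} and Cauchy's estimate, the multiplier of $P$ is $O(c_pR)=O(c_p\la^2)$. So the Hessian of $P$ is bounded on $H^1$. We expand $P(w)-P(e^{i\vt}w')$ to first order at $w$, and estimate $P(e^{i\vt}w')-P(w')$ by \eqref{d3}. Since $|J|\lesssim\e^2$, we have $(\int_0^t|J|)^2\lesssim\e^2I$. We obtain
\begin{equation}\label{xieq}
-\p_t\xi=P(w)-P(w')=\int_0^t\mathcal K(t,t')J(t')\,dt'+O(e+\e^8I),
\end{equation}
where $\mathcal K(t,t'):=2\operatorname{Re}\sum_kiv_k(t')\overline{v_k(t)}$. Note that $\mathcal K(t,t)=0$.

Since $2s\ge n+6$, the multilinear series for $\p_{t'}\mathcal K$ converges absolutely for $w\in H^{s-1}$. We have $|\Theta_k|\lesssim T\langle k\rangle^n$ and $\|w(t)-\psi^0\|_{H^{s-1}}=o(\e)$, where $\psi^0:=\e(e^{ix}-e^{-ix})$. So, up to $o(\e^6)$, we may compute $\p_{t'}\mathcal K$ at $t=t'=0$ from the linear solution $e^{it}\psi^0$ and the quartic part $P^0$ of $P$.

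The terms of $\p_{w_K}\p_{\bar w_K}\int_\T h\,dx$ that grow with $K$ are
\[
4\sum_k(K+k)^d|(|w|^2)_k|^2+\sum_k(K-k)^d|(w^2)_k|^2 .
\]
Hence $P^0=-d\sum k|(w^2)_k|^2$ and $\nabla P^0=-2d\,\bar wD_x(w^2)$. At $\psi^0$ this gradient has nonzero coefficients at $k=\pm3$. Therefore
\[
\p_{t'}\mathcal K=2\sum_k(k^n-1)|\nabla P^0(\psi^0)_k|^2+o(\e^6)=(c''+o(1))\e^6,\qquad c''>0 .
\]
Thus $-\mathcal K\sim\e^6(t-t')$. From now on constants may depend on $M$ and $\e$. As long as $J>0$, \eqref{xieq} gives
\begin{equation}\label{xilow}
\xi\ge cU-Ce,\qquad U(t):=\int_0^t(t-t')^2J(t')\,dt' .
\end{equation}

\smallskip\noindent\emph{Step 3: loss of symmetry.} Put $J^*(t):=\max_{[0,t]}J$. For large $m$ we have $\Lambda(e)\le\eta\le J^*$. As long as $J>0$, \eqref{Jeq} and \eqref{xilow} give
\[
\p_tJ\ge c\Lambda(U)-CJ^* .
\]
If $CT\le1/2$, this implies $J\ge J^*/2$. So $J$ stays positive on $[0,T]$, and $2J(t)\ge c\int_0^t\Lambda(U)\,dt'$. Since $U$ is increasing and small,
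\[
U(t+t_1)\ge c\,t_1^4\,U(t)\log^9(1/U(t)).
\]
Thus $U$ grows from $2^{-j}$ to $2^{-j+1}$ within time $Cj^{-9/4}$. These times are summable and $U(T/2)>0$. Hence $U(T)$ has a positive lower bound independent of $m$.

Now let $m\to\infty$. Then $\psi^m\to\psi$ in $H^r$ for every $r<s_2$. By (C), a subsequence of the solutions converges in $C([0,T]:H^s)$ to a solution $w$ with $w(0)=\psi$. The lower bound on $U(T)$ shows that $Q_{d-1}(w)$ does not vanish identically. Hence $w\ne\check w$. \qed

\end{document}
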